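# Quadratic representation varieties beyond Sasakian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasuya proved that the representation varieties of a compact Sasakian manifold of dimension at least five are quadratic at semisimple representations. Such a manifold is a circle bundle over a Kähler orbifold with ample Euler class. We decide quadraticity for every $(1,1)$ Euler class of nonnegative square, in particular for every nef class: it fails exactly when the class is nonzero and virtually pulled back from a curve of positive genus. The main ingredient is a degree one Lefschetz theorem for these classes with arbitrary semisimple coefficients. For Sasakian threefolds we determine exactly which semisimple representations are quadratic points.

## 1. Introduction

Let $\Gamma$ be a finitely presented group and $G$ a complex linear algebraic group with Lie algebra $\mathfrak g$. Write $R(\Gamma,G)$ for the scheme $\operatorname{Hom}(\Gamma,G)$. A representation is *reductive* if the Zariski closure of its image is reductive; for $GL_m$ this means semisimple. A germ is *quadratic* if it is analytically isomorphic to the germ at $0$ of a scheme defined by homogeneous quadrics.

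### Known results

For compact Kähler manifolds, quadraticity is due to Goldman and Millson [GM] at monodromies of variations of Hodge structure, and to Simpson [Si] at all semisimple representations.

For compact Sasakian manifolds of dimension $2n+1\ge5$, the trivial representation was treated by Kasuya [K1] and Papadima–Suciu [PS]; see also [Su]. The strongest result I know is Kasuya's theorem [K2]: for $n\geq 2$, the scheme $R(\pi_1M,GL_m(\mathbb C))$ is quadratic at every semisimple representation.

For smooth quasi-projective varieties, Kapovich–Millson [KM] proved weighted homogeneity at representations with finite image, and Lefèvre [Le] gave a sufficient condition for quadraticity there. In dimension three, the nonreduced points of the $SL_2$-character schemes of small Seifert manifolds were determined in [DKS, Det].

### Setting

Throughout, $M$ is a closed connected manifold of dimension $2n+1\ge 3$ with an effective, locally free action of $\mathbb R/\mathbb Z$. We assume that the quotient $X$ is a Kähler orbifold, with Kähler form $\omega$. Let $\Gamma=\pi_1M$, let $\eta$ be a connection form, and let $e=[d\eta]\in H^2(X,\mathbb Q)$ be the Euler class. For $n\ge2$ put
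$$q(x,y)=\int_X x\wedge y\wedge\omega^{n-2}.$$

Every compact Sasakian manifold admits a quasi-regular structure [BG, §7.1], so it is of this form with $e$ a Kähler class. We make no contact assumption on $\eta$. For instance, $M$ can be the unit circle bundle of any holomorphic line bundle on a compact Kähler manifold.

**Definition.** The class $e$ is *of curve type* if $e\neq0$ and there are a connected finite orbifold étale cover $p:X'\to X$ and a holomorphic map $f:X'\to C$ to a compact Riemann surface of genus $\ge1$ with $p^*e\in f^*H^2(C,\mathbb R)$.

A class of curve type satisfies $e^2=0$.

### New results

**Theorem A.** *Assume that $e$ has type $(1,1)$ and, if $n\ge2$, that $q(e,e)\ge0$. (This holds whenever $e$ or $-e$ is nef.) The following are equivalent.*

1. *For every $G$, the scheme $R(\Gamma,G)$ is quadratic at every reductive representation.*
2. *For every $m$, the scheme $R(\Gamma,GL_m)$ is quadratic at every representation with finite image.*
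3. *The class $e$ is not of curve type.*

Kasuya's theorem is the case where $e$ is Kähler, $n\ge2$ and $G=GL_m$. Theorem A is false without the inequality $q(e,e)\ge0$, even for the class of a smooth divisor (Example 5).

The proof in [K2] uses hard Lefschetz, which can fail for nef classes. We replace it with the following theorem.

**Theorem B.** *Let $e\ne0$ satisfy the hypotheses of Theorem A. Then*
$$e\cup{}:H^1(X,V)\to H^3(X,V)$$
*is injective for every semisimple local system $V$ on $X$ if and only if $e$ is not of curve type.*

The next result also covers Euler classes outside the range of Theorem A.

**Theorem C.** *For arbitrary $e$, the germ of $R(\Gamma,G)$ at a reductive $\rho$ is a cone defined by homogeneous quadrics and cubics. Suppose that $n\ge2$ and that either $e$ has type $(1,1)$ with $q(e,e)>0$, or $\pm e=c_1(L)$ for a holomorphic line orbibundle $L$ of Iitaka dimension at least $2$. Then the germ is that of*
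$$\{u\in H^1(M,\mathfrak g_\rho):[u,u]=0\}\times \mathfrak g/H^0(M,\mathfrak g_\rho)\tag{1}$$
*at the origin.*

In dimension three, which [K2] excludes, we can decide quadraticity for each representation.

**Theorem D.** *Let $M$ be a compact Sasakian $3$-manifold. Let $\rho=V_1\oplus\dots\oplus V_k$ have rank $m$, where the $V_i$ are irreducible and repetitions are allowed. The following are equivalent.*

1. *$R(\Gamma,GL_m)$ is quadratic at $\rho$.*
2. *It is smooth at $\rho$.*
3. *It is reduced at $\rho$.*
4. *$H^1(M,\operatorname{Hom}(V_i,V_j))=0$ for all $i\neq j$.*

Section 8 transfers quadraticity to deformation rings in large residue characteristic.

The local model of Section 3 adapts Kasuya's argument. The main new work is the isotropic case $e^2=0$ of Theorem B, in Section 5.

## 2. Harmonic bundles

We use the following results of Corlette [Co] and Simpson [Si, §§1–2].

A semisimple local system $V$ has a pluriharmonic metric $h$, which can be chosen real if $V$ is real. The flat connection splits as $D=D'+D''$, where $D''=\bar\partial+\theta$ and $\theta$ is the Higgs field. Put $D^c=i(D''-D')$. These constructions commute with duals, tensor products and holomorphic pullback.

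* **(H1)** The Kähler identities hold. In particular, the Laplacian commutes with $\omega\wedge$, and a $1$-form is harmonic if and only if both $D'$ and $D''$ kill it.
* **(H2)** Flat bundle maps commute with $D'$ and $D''$. A harmonic metric on a trivial local system is flat.
* **(H3)** The maps $(A^*(V),D)\leftarrow(\ker D^c,D)\to(H^*_{D^c},0)$ are quasi-isomorphisms.

These statements also hold on the orbifold $X$. For irreducible $V$, apply Corlette's theorem on $M$ with the Riemannian metric $\eta^2+g_X$. The harmonic metric is unique up to a positive scalar, so it is circle invariant. It descends to a harmonic metric on $X$ because the orbits are geodesics. The remaining proofs use only local identities, Stokes' theorem and elliptic theory, all of which hold on compact orbifolds.

The metric $h$ and all harmonic $1$-forms are real analytic. Indeed, their equations do not involve $\omega$, so one can use a flat local Kähler metric and analytic elliptic regularity.

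## 3. The local model

Let $\rho:\Gamma\to G$ be reductive. The class $z\in\Gamma$ of a general orbit is central, and $\Gamma/\langle z\rangle=\pi_1^{\rm orb}X$. By Schur's lemma, $z$ acts by a scalar on each irreducible summand of $\mathfrak g_\rho$. Hence $\mathfrak g_\rho=\mathfrak v\oplus\mathfrak v'$, where $z$ acts trivially on $\mathfrak v$ and has no eigenvalue $1$ on $\mathfrak v'$.

The summand $\mathfrak v$ descends to a semisimple local system on $X$ with a flat Lie bracket. Put $H^i=H^i(X,\mathfrak v)$.

**Proposition 1.** *The germ of $R(\Gamma,G)$ at $\rho$ is the germ at $0$ of $Q_\rho\times\mathfrak g/H^0$, where*
$$Q_\rho=\{(u,\beta)\in H^1\oplus H^0:\ \tfrac12[u,u]+e\beta=0,\quad[\beta,u]=0\}.$$

*Proof.* The local system $\mathfrak v'$ has no cohomology on any orbit. By the Leray spectral sequence, $H^*(M,\mathfrak v')=0$. Averaging over the circle then shows that
$$A^*(X,\mathfrak v)\oplus\eta A^*(X,\mathfrak v)\subset A^*(M,\mathfrak g_\rho)$$
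is a quasi-isomorphism of differential graded Lie algebras.

Choose $\eta$ so that $d\eta$ is harmonic, and hence $d^c$-closed. By (H2), $D^c$ is a derivation of the bracket. By (H3) and the five lemma, we have quasi-isomorphisms
$$A^*(M,\mathfrak g_\rho)\leftarrow\ker D^c\oplus\eta\ker D^c\to H^*\oplus\eta H^*,$$
where the last differential is $d(x+\eta y)=ey$. In degree zero, $\ker D^c=H^0$. So these maps respect the augmentations to $\mathfrak g$ given by evaluation at the base point.

For a $\mathfrak g$-augmented differential graded Lie algebra $K$, consider the functor on Artin local algebras
$$(A,\mathfrak m)\mapsto\big(\operatorname{MC}(K\otimes\mathfrak m)\times\exp(\mathfrak g\otimes\mathfrak m)\big)/\exp(K^0\otimes\mathfrak m),$$
where MC denotes the solutions of $dx+\frac12[x,x]=0$. This functor is invariant under augmented quasi-isomorphisms. For $K=A^*(M,\mathfrak g_\rho)$ it is the formal neighbourhood of $\rho$ in $R(\Gamma,G)$ [GM, §§2–3 and Theorem 6.8].

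For $K=H^*\oplus\eta H^*$ the augmentation is injective, and the Maurer–Cartan equation for $u+\eta\beta$ defines $Q_\rho$. So the functor is the formal neighbourhood of $0$ in $Q_\rho\times\mathfrak g/H^0$. Formally isomorphic germs are analytically isomorphic by Artin approximation [Ar]. ∎

If $e=0$, then $Q_\rho$ is a quadratic cone.

Suppose $e\ne0$. The map $e:H^0\to H^2$ is injective, because the constant part of $\mathfrak v$ is a direct summand. Choose a left inverse $\ell$ and put $\mu(u)=-\frac12\ell[u,u]$. Eliminating $\beta$ gives
$$Q_\rho\cong\{u\in H^1:\ [u,u]\in eH^0,\quad[\mu(u),u]=0\}.\tag{2}$$
The first equations are homogeneous quadrics and the second are homogeneous cubics. The Gysin sequence gives
$$H^1(M,\mathfrak g_\rho)=H^1,\qquad H^2/eH^0\hookrightarrow H^2(M,\mathfrak g_\rho).$$

**Corollary 2.** *Let $e\ne0$.*

(a) *If $e:H^1\to H^3$ is injective, the germ at $\rho$ is that of (1).*

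(b) *If some $u\in H^1$ and $\beta\in H^0$ satisfy $\frac12[u,u]=-e\beta$ and $[\beta,u]\neq0$, the germ is not quadratic.*

*Proof.* (a) As in [K2], the quadrics and the Jacobi identity give
$$e[\mu(u),u]=-\tfrac12[[u,u],u]=0.$$
This holds over every $\mathbb C$-algebra, so the cubics lie in the ideal of the quadrics.

(b) For a quadratic germ with local ring $(\mathcal O,\mathfrak m)$, the kernel of $\operatorname{Sym}(\mathfrak m/\mathfrak m^2)\to\operatorname{gr}\mathcal O$ is generated in degree two. For our germ this kernel is the ideal generated by the equations (2). At $u$ all its quadrics vanish, but one of its cubics does not. ∎

## 4. The semipositive form of a harmonic class

Let $n\ge2$. The form $q$ on $H^{1,1}(X,\mathbb R)$ is negative definite on the hyperplane of primitive classes. This gives the following version of the Hodge index theorem.

**(HI)** If $x,y\in H^{1,1}(X,\mathbb R)$ are nonzero, $q(x,x)\ge0$, $q(y,y)\ge0$ and $q(x,y)=0$, then $x$ and $y$ are proportional and isotropic.

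For a local system $V$, put
$$N(V)=N_X(V)=\ker\big(e\cup{}:H^1(X,V)\to H^3(X,V)\big).$$
A semisimple complex local system is also semisimple over $\mathbb R$, so it suffices to study real ones.

Let $V$ be real and semisimple, and let $\alpha$ be a harmonic $V$-valued $1$-form. With $J$ the complex structure of $X$, define
$$\alpha^\vee=h(\alpha\circ J,\,\cdot\,)\in A^1(X,V^*),\qquad\gamma=\langle\alpha^\vee\wedge\alpha\rangle\in A^2(X).$$

**Lemma 3.** *The form $\alpha^\vee$ is harmonic. The form $\gamma$ is a closed semipositive $(1,1)$-form, and*
$$\gamma(v,Jv)=|\alpha(v)|^2+|\alpha(Jv)|^2.\tag{3}$$
*If $0\ne[\alpha]\in N(V)$, then $[\gamma]\neq0$ and $q(e,\gamma)=0$. If moreover $e\ne0$ has type $(1,1)$ and $q(e,e)\ge0$, then $[\gamma]$ is a nonzero multiple of $e$ and $\gamma\wedge\gamma=0$ pointwise.*

*Proof.* The Hodge star, followed by $h:V\to V^*$, preserves harmonic forms. It takes $\alpha$ to a nonzero constant multiple of $\alpha^\vee\wedge\omega^{n-1}$. Multiplication by $\omega^{n-1}$ is injective on $1$-forms and commutes with the Laplacian. So $\alpha^\vee$ is harmonic, and $\gamma$ is closed.

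The formula
$$\gamma(v,w)=h(\alpha(Jv),\alpha(w))-h(\alpha(Jw),\alpha(v))$$
gives both $J$-invariance and (3). Thus $\int\gamma\wedge\omega^{n-1}>0$ if $\alpha\ne0$. If $e\cup[\alpha]=0$, then $e\cup[\gamma]=0$.

Under the last hypotheses, (HI) applies because $q(\gamma,\gamma)\ge0$. It gives proportionality and $q(\gamma,\gamma)=0$. The latter forces the semipositive form $\gamma$ to have complex rank at most one everywhere. ∎

**Proof of Theorem C.** The first assertion follows from Proposition 1 and (2). In both of the remaining cases $e\neq 0$, so by Corollary 2(a) it suffices to show that $N(V)=0$ for all semisimple $V$. If $q(e,e)>0$, this follows from Lemma 3.

Suppose $L$ has Iitaka dimension at least $2$ and $0\ne[\alpha]\in N(V)$. Every divisor $Z\in|kL|$ satisfies
$$\int_Z\gamma\wedge\omega^{n-2}=\pm k\,q(e,\gamma)=0.$$
So the tangent spaces of $Z$ at its smooth points lie in $\ker\gamma$.

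For suitable $k$, the map defined by $|kL|$ has rank at least $2$ on a dense open set. Choose a manifold point $x$ in this set with $\gamma_x\ne0$. Two members of $|kL|$ pass smoothly through $x$ with different tangent hyperplanes. Both hyperplanes lie in $\ker\gamma_x$, so $\gamma_x=0$, a contradiction. ∎

## 5. Isotropic classes

**Proposition 4.** *Let $Y$ be a compact connected Kähler manifold of dimension $n\ge2$, and let $e\neq0$ be a rational $(1,1)$-class with $e^2=0$. If $N_Y(V)\ne0$ for some semisimple $V$, then $N_{Y'}(\mathbb R)\neq0$ for some finite étale cover $Y'\to Y$.*

A *fibration* means a holomorphic surjection $f:Y\to C$ with connected fibres onto a compact Riemann surface. Give $C$ the orbifold structure defined by the multiple fibres. For a smooth fibre $Y_c$, the sequence
$$\pi_1Y_c\to\pi_1Y\to\pi_1^{\rm orb}C\to1\tag{4}$$
is exact; see [De, §4.1]. We use four further known results.

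* **Characters** (Beauville, Simpson, Campana, Delzant; see the main theorem of [De]). If $\chi:\pi_1Y\to\mathbb C^*$ has infinite order and $H^1(Y,\mathbb C_\chi)\ne0$, then $\chi$ factors through $\pi_1^{\rm orb}C$ for some fibration.
* **Trees** (Gromov–Schoen [GS, §9]; see also [Py]). A minimal action of $\pi_1Y$ on a locally finite tree with at least three ends, fixing no end, factors through $\pi_1^{\rm orb}C$ for some fibration.
* **Lelong numbers** [Siu]. The points where a closed positive current has Lelong number at least $1$ form an analytic subset.
* **O-minimality** [DM]. Bounded subanalytic sets are definable in the o-minimal structure $\mathbb R_{\rm an}$. We use definable choice, piecewise differentiability of definable functions, and the fact that definable maps with finite fibres preserve dimension.

*Proof of Proposition 4.* Suppose, for a contradiction, that
$$N_{Y'}(\mathbb R)=0\quad\text{for every finite étale cover }Y'\to Y.\tag{$*$}$$
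All our hypotheses, including $(*)$, pass to connected finite étale covers. So Steps 1 and 2 also hold on every such cover.

**Step 1. For any fibration, $[Y_c]\notin\mathbb Re$. For semisimple $V$, every nonzero class in $N(V)$ restricts nontrivially to $Y_c$.**

Let $\alpha$ be the harmonic representative of such a class, and let $\gamma$ be as in Lemma 3. If $[Y_c]\in\mathbb Re$, then $\int_{Y_c}\gamma\wedge\omega^{n-2}=0$, so $\alpha|_{Y_c}=0$ by (3). Conversely, if $[\alpha]|_{Y_c}=0$, then $q([Y_c],\gamma)=0$, and (HI) gives $[Y_c]\in\mathbb Re$. The two conditions are therefore equivalent. Suppose that they hold.

If $\pi_1^{\rm orb}C$ is finite, then the image of $\pi_1Y_c$ has finite index by (4). Restriction to $Y_c$ is then injective on $H^1(Y,V)$, a contradiction.

If it is infinite, the orbifold $C$ is finitely covered by a curve $C'$ of genus at least $1$. On the corresponding étale cover $Y'$, the fibration lifts to $f':Y'\to C'$. The pullback of $e$ lies in $f'^*H^2(C',\mathbb R)$. Hence $0\ne f'^*H^1(C',\mathbb R)\subset N_{Y'}(\mathbb R)$, contradicting $(*)$.

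**Step 2. $N(W)=0$ for every real local system $W$ of rank one.**

Let $\alpha\neq0$ be harmonic with $[\alpha]\in N(W)$. The Higgs field $\theta$ of $W$ is an ordinary holomorphic $1$-form. The $(2,0)$-part of $D''\alpha=0$ reads $\theta\wedge\alpha^{1,0}=0$. Locally $\gamma$ is a multiple of $\alpha^{1,0}\wedge\alpha^{0,1}$, so $\theta\wedge\gamma=0$.

Thus $[\operatorname{Re}\theta]\in N_Y(\mathbb R)$, and $(*)$ gives $\theta=0$. So $W$ has monodromy in $\{\pm1\}$. Pulling $\alpha$ back to a cover that trivializes $W$ contradicts $(*)$.

**Step 3. An equivariant map of rank two.**

Since $e$ is rational, the irreducible complex representations of a fixed rank with $N\ne0$ form a constructible set defined over $\mathbb Q$. To see this, compute cup products on a finite triangulation. For some rank this set is nonempty, so it has a point over a number field. Restrict scalars and take a summand. We obtain an irreducible $\mathbb Q$-local system $V$ and a nonzero rational class $a\in N(V)$.

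For any real semisimple local system $V'$, a class $b\in H^1(Y,V')$ defines an affine action of $\pi_1Y$ on the fibre. Let $U(b)$ be the group of translations in the Zariski closure of this action. It is an invariant linear subspace.

We claim that $U(b)$ is the smallest subsystem $U'\subset V'$ with $b\in H^1(Y,U')$. The Zariski closure acts on $V'/U(b)$ through a reductive group, so it has a fixed point there. Hence $b\in H^1(Y,U(b))$. Conversely, if $b\in H^1(Y,U')$, there is a fixed point in $V'/U'$, which forces $U(b)\subset U'$.

The subspace $U(a)$ is nonzero and defined over $\mathbb Q$, so $U(a)=V_{\mathbb R}$. Let $\alpha$ be the harmonic representative of $a$, and put
$$\sigma=(\alpha,\alpha^\vee),\qquad U=U([\sigma])\subset V_{\mathbb R}\oplus V_{\mathbb R}^*.$$
By (H1) and (H2), the image of $\sigma$ in the quotient by $U$ is harmonic. It is also exact, so it vanishes. Thus $\sigma$ takes values in $U$. Since $U(a)=V_{\mathbb R}$, the projection $U\to V_{\mathbb R}$ is onto.

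By (3), $\ker\sigma=\ker\gamma$. The open set $Y^\circ=\{\gamma\ne0\}$ is dense, by analyticity. On it, $\sigma$ has real rank two, and $\ker\gamma$ defines a foliation $\mathcal F$ by complex hypersurfaces. Also $\sigma\wedge\gamma=0$, so $[\sigma]\in N(U)$.

Let $F:\widetilde Y\to U$ be a primitive of $\sigma$ on the universal cover, where we also write $U$ for the fibre. The map $F$ is real analytic. It is equivariant for an affine action whose Zariski closure contains all translations of $U$.

**Step 4. Every disc transverse to $\mathcal F$ meets some leaf more than once.**

Suppose that a transverse disc $T$ meets each leaf at most once. After shrinking, $T$ is the transversal of a flow box $B\subset Y^\circ$, with connected plaques $P_t$ for $t\in T$. On $B$, the form $\gamma$ is the pullback of an area form $\nu$ on $T$.

Let $\widehat T$ be the union of the leaves meeting $T$. It is open, and the projection $\pi:\widehat T\to T$ along the leaves is continuous. For a disc $K\subset T$ put
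$$\Theta_K=\mathbf 1_{\pi^{-1}(K)}\,\gamma.$$
This is a positive $(1,1)$-current on $Y$. It is closed on $Y^\circ$, since in every flow box it is the pullback of a top-degree current on a transversal.

It is in fact closed on $Y$. Let $\varphi=\operatorname{tr}_\omega\gamma$, a smooth function comparable to $|\gamma|$. Put $\psi_\epsilon=\psi(\varphi/\epsilon)$, where $\psi$ is smooth, equal to $0$ on $[0,1]$ and equal to $1$ on $[2,\infty)$. Then $\psi_\epsilon\Theta_K\to\Theta_K$ as $\epsilon\to0$. The current $d(\psi_\epsilon\Theta_K)=d\psi_\epsilon\wedge\Theta_K$ has mass $O(\operatorname{vol}\{0<\varphi\le2\epsilon\})$, which tends to zero.

The mass of $\Theta_K$ is $\lambda(K)$, where $\lambda=\pi_*(\gamma\wedge\omega^{n-1}|_{\widehat T})$ is a finite measure on $T$. Let $K_r$ be the disc of radius $r$ about $t\in T$. By the differentiation theorem for measures, for almost every $t$ the ratio $\lambda(K_r)/\nu(K_r)$ stays bounded as $r\to0$. For such $t$, a subsequence of $\Theta_{K_r}/\nu(K_r)$ converges to a closed positive current on $Y$. Its restriction to $B$ is the current of integration over $P_t$.

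By Siu's theorem there is an irreducible compact hypersurface $Z_t\subset Y$ with $Z_t\cap B=P_t$. The real analytic form $\gamma$ restricts to zero on $P_t$, and hence on the regular part of $Z_t$. So $q([Z_t],e)=0$.

There are uncountably many distinct $Z_t$. Choose three of them, $Z,Z',Z''$, with the same class $d\in H^2(Y,\mathbb Z)$. The intersection of any two is an effective cycle with $\omega$-degree $q(d,d)$, so $q(d,d)\ge0$. By (HI), $d$ is a nonzero real multiple of $e$ and $q(d,d)=0$. Thus the three hypersurfaces are pairwise disjoint.

We finish with an argument of Totaro [To]. Cup product with $d$ factors through restriction to a Kähler resolution $\widetilde Z$ of $Z$. By $(*)$, the map $H^1(Y,\mathbb R)\to H^1(\widetilde Z,\mathbb R)$ is injective. So $\operatorname{Pic}^0Y\to\operatorname{Pic}^0\widetilde Z$ has finite kernel. This kernel contains $\mathcal O(Z'-Z'')$.

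Hence the disjoint divisors $kZ'$ and $kZ''$ are linearly equivalent for some $k>0$. They are fibres of a holomorphic map $Y\to\mathbb P^1$. Its Stein factorization contradicts Step 1.

**Step 5. Both $U$ and $V$ have rank two.**

Take a small real analytic disc $T$ transverse to $\mathcal F$, relatively compact in a larger one, and lift it to $\widetilde Y$. Then $F$ embeds $T$ as a bounded subanalytic surface $S\subset U$.

For $s,s'\in S$, write $s\sim s'$ if an affine automorphism of $U$ carries the germ $(S,s)$ onto $(S,s')$. This equivalence relation is definable in $\mathbb R_{\rm an}$.

Points of $T$ on the same leaf have equivalent images. Indeed, by the constant rank theorem the local image germ of $F$ is constant along a lifted leaf, and deck transformations act on these germs by affine maps.

Suppose that all equivalence classes are finite. The set of their lexicographically least elements is then definable of dimension two, so it contains an open disc of $S$. The corresponding disc in $T$ meets each leaf at most once, contradicting Step 4.

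So the class of some $s_0\in S$ is infinite, and it contains a definable arc $s(t)$. Use definable choice and shrink the parameter interval. We obtain a $C^1$ family of affine automorphisms $g_t$ and an $\epsilon>0$ with
$$g_t(s_0)=s(t),\qquad s'(t)\ne0,\qquad g_t\big(S\cap\{|y-s_0|<\epsilon\}\big)\subset S.$$
Differentiate $g_tg_{t_0}^{-1}$ at $t=t_0$. This gives a nonzero affine vector field tangent to an open piece of $S$.

Let $\mathfrak s$ be the vector space of affine vector fields $v$ on $U$ such that
$$v(F(x))\wedge dF_x(\xi)\wedge dF_x(\xi')=0\quad\text{in }\textstyle\bigwedge^3U$$
for all $x\in\widetilde Y$ and all tangent vectors $\xi,\xi'$ at $x$. Our vector field satisfies this identity on an open set, and hence everywhere by analyticity. So $\mathfrak s\neq0$.

The space $\mathfrak s$ is invariant under the affine action of $\pi_1Y$. It is therefore invariant under the Zariski closure, and in particular under all translations. If $v\in\mathfrak s$ is not constant, some difference $v(\,\cdot+w)-v$ is a nonzero constant field. So the constant fields in $\mathfrak s$ form a nonzero subsystem $W\subset U$. By definition, $W\subset\operatorname{im}\sigma_x$ for every $x\in Y^\circ$.

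If $W$ had rank one, a flat projection $U\to W$ would send $[\sigma]$ to a class in $N(W)$. This class would be nonzero by minimality of $U$, contradicting Step 2. Hence $W$ has rank two and $\sigma$ takes values in $W$. So $U=W$.

Finally, $V_{\mathbb R}$ is a quotient of $U$, and it does not have rank one, by Step 2. Thus $U\to V_{\mathbb R}$ is an isomorphism.

**Step 6. Rank two is impossible.**

By Step 5, $\alpha^\vee=\Phi\alpha$ for a flat map $\Phi:V_{\mathbb R}\to V^*_{\mathbb R}$. Since $\gamma=\langle\Phi\alpha\wedge\alpha\rangle\ne0$, the skew part of $\Phi$ is a nonzero flat area form. So the monodromy group $\Lambda$ of $V$ lies in $SL_2(\mathbb Q)$.

Put $I=h^{-1}\Phi$. Then $\alpha\circ J=I\alpha$. Since $\alpha$ is surjective at every point of the dense set $Y^\circ$, we have $I^2=-1$ everywhere.

Pass to a finite étale cover on which $\Lambda$ is torsion free and has connected Zariski closure. By $(*)$, $\Lambda\neq1$. Its closure is reductive, so it is a one-dimensional torus or $SL_2$. We claim that $V$ is trivial on the smooth fibres of some fibration. There are three cases.

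* The closure is a torus. Then $V_{\mathbb C}=\mathbb C_\chi\oplus\mathbb C_{\chi^{-1}}$ with $\chi$ of infinite order. One summand has $H^1\ne0$, and the theorem on characters applies.
* $\Lambda$ is Zariski dense in $SL_2$ and unbounded in some $SL_2(\mathbb Q_p)$. It preserves no set of one or two points of $\mathbb P^1(\mathbb Q_p)$. So its minimal subtree in the Bruhat–Tits tree has at least three ends, none of them fixed. The action on this subtree is faithful because $-1\notin\Lambda$. The theorem on trees applies.
* $\Lambda$ is Zariski dense in $SL_2$ and bounded at every prime. Being finitely generated, it preserves a lattice. It is then a nonabelian torsion-free subgroup of $SL_2(\mathbb Z)$, hence free. The theorem on trees applies to its Cayley tree.

This proves the claim. By Step 1, $a$ restricts on a smooth fibre to a nonzero homomorphism $\pi_1Y_c\to\mathbb Q^2$. Its image is finitely generated. The image is also $\Lambda$-invariant, because the image of $\pi_1Y_c$ in $\pi_1Y$ is normal. By Step 2 and semisimplicity, $V_{\mathbb R}$ is irreducible, so this image is a lattice. In a basis of the lattice, $\Lambda\subset SL_2(\mathbb Z)$.

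In the same basis write $\alpha=(dx,dy)$ on $\widetilde Y$. Define the smooth function $\tau:\widetilde Y\to\mathbb C\setminus\mathbb R$ by requiring that $(v_1,v_2)\mapsto v_1+\tau v_2$ be complex linear for $I$. Then $dx+\tau\,dy$ has type $(1,0)$, that is, $\bar\partial x+\tau\bar\partial y=0$. Therefore
$$\bar\partial\tau\wedge\bar\partial y=0.\tag{5}$$

By (H2), $h$ is flat along every smooth fibre, so $\tau$ is constant along the lifted smooth fibres. On the other hand, the real analytic real form $dy$ has a nonzero period on each smooth fibre. So the restriction of $\bar\partial y$ to the fibres is nonzero on a dense set. At such a point, (5) says that $\bar\partial\tau$ is a multiple of $\bar\partial y$, and restriction to the fibre shows that the multiple is zero.

Thus $\tau$ is holomorphic. The $j$-invariant of $\mathbb C/(\mathbb Z+\tau\mathbb Z)$ descends to a holomorphic function on the compact manifold $Y$. So it is constant, and hence so are $\tau$ and $I$. Then $\Lambda\subset SL_2(\mathbb Z)$ commutes with a complex structure and is finite. This contradicts the fact that $\Lambda$ is torsion free and nontrivial. ∎

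## 6. Proofs of Theorems A and B

**Proof of Theorem B.** If $e$ is of curve type, then
$$0\neq f^*H^1(C,\mathbb R)\subset N_{X'}(\mathbb R)=N_X(p_*\mathbb R),$$
and $p_*\mathbb R$ is semisimple.

Conversely, suppose $N_X(V)\ne0$ with $V$ semisimple. If $n=1$, then $\pi_1^{\rm orb}X$ is infinite. So $X$ is finitely covered by a curve of genus at least $1$, and $e$ is of curve type.

Let $n\ge2$. By Lemma 3, $e^2=0$. By Selberg's lemma we may replace $X$ with a finite étale cover on which the monodromy of $V$ is torsion free. The isotropy groups then act trivially, so $V$ descends to the underlying space $|X|$, with the same cohomology.

Let $r:Y\to|X|$ be a Kähler resolution. Since $|X|$ has quotient singularities, $r$ is an isomorphism on fundamental groups [Ko, Theorem 7.8]. Since $|X|$ is a rational homology manifold and $r$ has degree one, Poincaré duality shows that $r^*$ is injective on cohomology with coefficients in real local systems. The same statements hold for corresponding finite covers.

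Proposition 4 applies to the $(1,1)$-class $r^*e$ and the local system $r^*V$. It follows that there is a finite étale cover $p:X'\to X$ with $N=N_{X'}(\mathbb Q)\ne0$.

The space $N$ is a rational Hodge substructure of $H^1(X',\mathbb Q)$. Integrating a basis $\theta_1,\dots,\theta_s$ of $N^{1,0}$ gives a nonconstant holomorphic map from $X'$ to a compact complex torus. The semipositive form $\gamma'=i\sum\theta_j\wedge\bar\theta_j$ satisfies $q(p^*e,\gamma')=0$. By (HI), $p^*e\in\mathbb R[\gamma']$ and $\gamma'\wedge\gamma'=0$.

So the image of the map is a curve. The map lifts to the normalization $C$ of that curve, which has genus at least $1$ because it maps nontrivially to a torus. The form $\gamma'$ is pulled back from $C$. Hence $e$ is of curve type. ∎

**Proof of Theorem A.** The implication 1 ⇒ 2 is immediate. For 3 ⇒ 1, use Proposition 1 if $e=0$, and Theorem B with Corollary 2(a) if $e\neq0$.

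For 2 ⇒ 3, suppose that $e$ is of curve type. Write $p^*e=a\cup b$ with $a,b\in f^*H^1(C,\mathbb C)$. Let $\rho$ be the monodromy of $p_*\mathbb C^2$; it has finite image. The local system of Lie algebras $p_*\mathfrak{gl}_2$ is a subalgebra and a direct summand of $\operatorname{End}(p_*\mathbb C^2)$. So $H^*(X',\mathbb C)\otimes\mathfrak{gl}_2$ embeds in $H^*$, compatibly with brackets and with multiplication by $e$.

With $E_{ij}$ the matrix units, take
$$u=aE_{12}+bE_{21},\qquad\beta=E_{22}-E_{11}.$$
Then $\frac12[u,u]=-e\beta$ and $[\beta,u]=-2aE_{12}+2bE_{21}\ne0$. By Corollary 2(b), the germ at $\rho$ is not quadratic. ∎

**Example 5 (the inequality is needed).** Let $X=C\times C$, where $C$ has genus $g\ge2$, and let $e$ be the class of the diagonal. Then $q(e,e)=2-2g<0$, so $e$ is not of curve type. Let $a_i,b_i$ and $a_i',b_i'$ be symplectic bases of $H^1$ of the two factors, and let $w,w'$ be their orientation classes. Then
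$$e=w+w'-\sum_i(a_ib_i'-b_ia_i').$$

The following construction uses the relations of the Lie algebra of a surface braid group [Be]. Let $\mathfrak f$ be the free $4$-step nilpotent Lie algebra on $x_1,y_1,\dots,x_g,y_g$, and put $t=-\sum[x_i,y_i]$. Define derivations of $\mathfrak f$ by
$$\xi_j(x_i)=0,\quad\xi_j(y_i)=\delta_{ij}t,\qquad\zeta_j(x_i)=-\delta_{ij}t,\quad\zeta_j(y_i)=0.$$
Evaluating on generators gives $\sum[\xi_j,\zeta_j]=-\operatorname{ad}t$. Put
$$u=\sum_i\big(a_i\operatorname{ad}x_i+b_i\operatorname{ad}y_i+a_i'\xi_i+b_i'\zeta_i\big).$$
Since $[\operatorname{ad}x,\delta]=-\operatorname{ad}\delta(x)$ for every derivation $\delta$, we get $\frac12[u,u]=-e\operatorname{ad}t$. The coefficient of $a_1$ in $[\operatorname{ad}t,u]$ is $\operatorname{ad}[t,x_1]\ne0$. By Corollary 2(b), $R(\Gamma,GL(\mathfrak f))$ is not quadratic at the trivial representation.

## 7. Dimension three

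**Proof of Theorem D.** Here $n=1$ and $e\ne0$. Poincaré duality and semisimplicity give $H^2=eH^0$. So $u^2=-e\mu(u)$ identically in the associative algebra $H^*$, and by (2) the cone $Q_\rho$ is defined by the cubics $[\mu(u),u]$ alone. It is quadratic if and only if these vanish identically, which holds if and only if it is smooth. This gives 1 ⇔ 2 ⇒ 3.

Assume 4. Then $H^1$ is the sum of the spaces $H^1(X,\operatorname{End}V_i)$ over the summands $V_i$ of multiplicity one. The algebra $H^0$ acts by scalars on these summands, so $[H^0,H^1]=0$. Hence 2 holds.

It remains to show that $Q_\rho$ is nonreduced if 4 fails. Since $Q_\rho$ is a cone, it is then nonreduced at its vertex.

At every complex point $u$ of $Q_\rho$, the endomorphism $\mu=\mu(u)$ is nilpotent. Indeed, $u$ has odd degree and commutes with $\mu$, so graded cyclicity of the trace gives $\operatorname{tr}(\mu^ju^2)=0$. Hence $\operatorname{tr}\mu^{j+1}=0$ for all $j\ge0$.

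*Case 1: $H^1(M,\operatorname{Hom}(V_i,V_j))\ne0$ for some $V_i\not\cong V_j$.* Let $\Pi$ be the projector onto the $V_i$-isotypic component. It is central in $H^0$, so the quadric $\operatorname{tr}(\Pi\mu(u))$ vanishes at all complex points of $Q_\rho$.

This quadric is not the zero polynomial. By Poincaré duality there are $a\in H^1(X,\operatorname{Hom}(V_i,V_j))$ and $b\in H^1(X,\operatorname{Hom}(V_j,V_i))$ with $\operatorname{tr}(ba)\ne0$, and we can evaluate at $u=a+b$. The ideal of $Q_\rho$ is generated by cubics, so the quadric is a nonzero nilpotent function on $Q_\rho$.

*Case 2: all these groups vanish.* Then $Q_\rho$ is a product over the isotypic components. Since 4 fails, some $V_i$ has multiplicity $r\ge2$ and $H^1(X,\operatorname{End}V_i)\neq0$. This space is symplectic for the trace pairing; let its dimension be $2g$. In a symplectic basis, the corresponding factor of $Q_\rho$ is
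$$\Big\{(A_l,B_l)_{l=1}^g\in\mathfrak{gl}_r^{2g}:\ c=\sum_l[A_l,B_l]\text{ commutes with all }A_l,B_l\Big\}.$$
The matrix $c$ is nilpotent at all complex points. We give an open subscheme on which $c$ vanishes at all complex points, together with a $\mathbb C[t]/(t^3)$-point of it at which $c\ne0$. This proves nonreducedness.

If $g\ge2$, take the open set where $A_1$ has $r$ distinct eigenvalues. A nilpotent matrix commuting with such an $A_1$ is zero. For the required point take
$$A_1=\operatorname{diag}(1,\dots,r),\qquad A_2=tE_{12},\qquad B_2=tE_{21},$$
with all other matrices zero. There $c=t^2(E_{11}-E_{22})$.

If $g=1$, take the open set where $A_1$ has at least $r-1$ distinct eigenvalues. Since $(\operatorname{ad}A_1)^2B_1=0$, the matrix $B_1$ preserves the generalized eigenspaces of $A_1$. These have dimension at most two. A nonzero nilpotent $2\times2$ matrix has commutative centralizer, so $c=0$ at every complex point. For the required point take
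$$A_1=\operatorname{diag}(0,0,1,\dots,r-2)+tE_{12},\qquad B_1=tE_{21}.$$
Again $c=t^2(E_{11}-E_{22})$. ∎

## 8. Large residue characteristic

The following consequence is obtained by spreading out. It applies in particular to compact Sasakian manifolds of dimension at least five.

**Corollary 6.** *Suppose $\Gamma$ satisfies condition 1 of Theorem A, and fix $m$. There is a $p_0$ with the following property. Let $k$ be algebraically closed of characteristic $p>p_0$, with Witt ring $W(k)$, and let $\bar\rho:\Gamma\to GL_m(k)$ be semisimple. Then the completed local ring of $R(\Gamma,GL_m)_{W(k)}$ at $\bar\rho$ is a quotient of a power series ring over $W(k)$ by homogeneous quadrics.*

*Proof.* Regard $R=R(\Gamma,GL_m)$ as a scheme of finite type over $\mathbb Z$. By Chevalley's theorem, its geometrically semisimple points form a constructible set $\Sigma$.

Let $s\in\Sigma$ have characteristic zero. Embedding its residue field in $\mathbb C$ gives a semisimple representation $\rho$. By Artin approximation [Ar], $(R_{\mathbb C},\rho)$ and the vertex of a quadratic cone have a common pointed étale neighbourhood. All these data descend to a finitely generated subring $B\subset\mathbb C$. After localizing, we may assume that $B$ is smooth over $\mathbb Z$. The image of $\operatorname{Spec}B\to R$ is constructible and contains $s$.

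By compactness of the constructible topology, $\Sigma$ is covered by finitely many such images and finitely many fibres $R_{\mathbb F_p}$. Choose $p_0$ larger than these primes. Then $\bar\rho$ comes from a homomorphism $B\to k$ for one of the rings $B$. By smoothness, this lifts to $B\to W(k)$. Base change of the common étale neighbourhood to $W(k)$ identifies the completed local rings. ∎

## References

* [Ar] M. Artin, *On the solutions of analytic equations*, Invent. Math. 5 (1968); *Algebraic approximation of structures over complete local rings*, Publ. Math. IHÉS 36 (1969).
* [Be] R. Bezrukavnikov, *Koszul DG-algebras arising from configuration spaces*, Geom. Funct. Anal. 4 (1994).
* [BG] C. Boyer, K. Galicki, *Sasakian Geometry*, Oxford University Press, 2008.
* [Co] K. Corlette, *Flat G-bundles with canonical metrics*, J. Differential Geom. 28 (1988).
* [De] T. Delzant, *Trees, valuations and the Green–Lazarsfeld set*, Geom. Funct. Anal. 18 (2008); arXiv:math/0702477.
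* [Det] R. Detcherry, *Small Seifert 3-manifolds with non-reduced $SL_2(\mathbb C)$-character scheme*, arXiv:2602.08760.
* [DKS] R. Detcherry, E. Kalfagianni, A. Sikora, *Skein modules and character varieties of Seifert manifolds*, arXiv:2405.18557.
* [DM] L. van den Dries, C. Miller, *Geometric categories and o-minimal structures*, Duke Math. J. 84 (1996).
* [GM] W. Goldman, J. Millson, *The deformation theory of representations of fundamental groups of compact Kähler manifolds*, Publ. Math. IHÉS 67 (1988).
* [GS] M. Gromov, R. Schoen, *Harmonic maps into singular spaces and p-adic superrigidity for lattices in groups of rank one*, Publ. Math. IHÉS 76 (1992).
* [K1] H. Kasuya, *Mixed Hodge structures and Sullivan's minimal models of Sasakian manifolds*, arXiv:1412.5825.
* [K2] H. Kasuya, *Almost-formality and deformations of representations of the fundamental groups of Sasakian manifolds*, arXiv:2007.14544.
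* [KM] M. Kapovich, J. Millson, *On representation varieties of Artin groups, projective arrangements and the fundamental groups of smooth complex algebraic varieties*, Publ. Math. IHÉS 88 (1998).
* [Ko] J. Kollár, *Shafarevich maps and plurigenera of algebraic varieties*, Invent. Math. 113 (1993).
* [Le] L.-C. Lefèvre, *A criterion for quadraticity of a representation of the fundamental group of an algebraic variety*, arXiv:1509.02871.
* [PS] S. Papadima, A. Suciu, *The topology of compact Lie group actions through the lens of finite models*, arXiv:1511.08948.
* [Py] P. Py, *Lectures on Kähler Groups*, Princeton University Press, 2025.
* [Si] C. Simpson, *Higgs bundles and local systems*, Publ. Math. IHÉS 75 (1992).
* [Siu] Y.-T. Siu, *Analyticity of sets associated to Lelong numbers and the extension of closed positive currents*, Invent. Math. 27 (1974).
* [Su] A. Suciu, *Koszul modules, holonomy Lie algebras, and resonance of groups and CDGAs*, arXiv:2604.24986.
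* [To] B. Totaro, *The topology of smooth divisors and the arithmetic of abelian varieties*, Michigan Math. J. 48 (2000).
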